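\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{remark}{Remark}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}

\title{Existence and Weyl Asymptotics of Exterior Transmission Eigenvalues for an Electromagnetic Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
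We study the exterior transmission eigenvalues of a cavity surrounded by an anisotropic medium with bounded measurable coefficients. Zeng and Meng conjectured that there are infinitely many such eigenvalues and that they carry information about the medium. We first show that their counting function in the complex plane is $O(r^3)$, and that it is at least $cr^2$ whenever the contrast has one sign in an outer layer. We then prove that the order $r^3$ is attained by every optically thick medium, and by almost every multiple of any permittivity. For convex boundaries and almost every multiple, the eigenvalues near the real axis obey a Weyl law, which determines the optical volume of the medium. A generic $C^1$ medium has no real eigenvalue, so the conjecture fails if it is restricted to real wave numbers.
\end{abstract}

\section{Introduction}\label{Introduction}
Sampling methods in inverse scattering are justified at wave numbers outside the spectrum of an auxiliary transmission problem. When sources and receivers lie inside a penetrable cavity, this spectrum consists of the {\it exterior transmission eigenvalues}, introduced in acoustics by Cakoni, Colton and Meng \cite{CCM}. Their distribution and the inverse spectral problem were studied for spherically stratified media in \cite{CLM,CM}. For Maxwell's equations, discreteness was established by Li, Li and Zeng \cite{LLZ}. Zeng and Meng \cite{ZM} justified the linear sampling method away from these eigenvalues. They conjectured that the eigenvalues form an infinite discrete set and give information about the surrounding medium. To our knowledge, existence has remained open in the absence of spherical symmetry. The variational argument for interior transmission eigenvalues \cite{CGH} is not available, because the radiation condition destroys self-adjointness on the real axis.

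We now describe the problem. Let $D\subset\subset D_1\subset\R^3$ be bounded domains with connected $C^2$ boundaries. Here $D$ is the cavity and $S:=D_1\setminus\overline D$ is the inhomogeneous shell. The inverse relative permeability $A$ and the relative permittivity $N$ are real symmetric, bounded, measurable and uniformly positive in $S$. They equal $I$ elsewhere. We always impose the contrast condition of \cite{ZM}.

\begin{assum}\label{wall}
There is $c>0$ such that, in $S$ near $\partial D$, either $A,N\ge(1+c)I$ or $A,N\le(1-c)I$.
\end{assum}

Put $\Omega:=\R^3\setminus\overline D$. We call $k\in\C\setminus\{0\}$ an {\bf exterior transmission eigenvalue} if there is a nonzero pair of outgoing fields $w,v\in H_{loc}(\curl,\Omega)$ with
\begin{eqnarray}
\curl(A\curl w)-k^2Nw=0,\qquad \curl^2v-k^2v=0 \quad&\mbox{in}&\quad\Omega,\label{ete1}\\
\nu\times w=\nu\times v,\qquad \nu\times A\curl w=\nu\times\curl v\quad&\mbox{on}&\quad\partial D.\label{ete2}
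\end{eqnarray}
Outgoing means that, outside a ball, the field is a series of vector spherical Hankel waves of the first kind. For real $k$, the case considered in \cite{ZM}, this is the Silver--M\"uller condition. Let $n(r)$ be the number of eigenvalues with $|k|\le r$, and let $n(r,\theta)$ be the number of those that also satisfy $|\arg k|<\theta$. Both are counted with algebraic multiplicity. The question is:

\medskip
{\it Do exterior transmission eigenvalues exist, how many are there, and what do they say about $A$ and $N$?}
\medskip

The answer involves the {\it optical volume}
$$
\cW:=(2\pi)^{-3}\sum_{i=1,2}\big|\{(x,\xi)\in S\times\R^3:\ \Lambda_i(x,\xi)<1\}\big|,
$$
where $\Lambda_1,\Lambda_2$ are the positive eigenvalues of $e\mapsto-N^{-1}(\xi\times A(\xi\times e))$. For scalar coefficients $\cW=(3\pi^2)^{-1}\int_S(N/A)^{3/2}$. We prove the following.
\begin{enumerate}
\item For every medium $n(r)=O(r^3)$ (Theorem \ref{discrete}).
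\item If the contrast has one sign in an outer layer, at least $cr^2$ eigenvalues lie on the segment $[-ir,0)$ for large $r$ (Theorem \ref{imaginary}).
\item If $N$ is multiplied in $S$ by a parameter $z$, then for almost every $z$ allowed by Assumption \ref{wall} we have $n(r,\theta)\ge(z^{3/2}\cW-o(1))r^3$ for all $\theta>0$ (Theorem \ref{lower}). For convex $D$ and $D_1$ this becomes an asymptotic equality as $\theta\to0$ (Corollary \ref{weyl}).
\item If $D$ and $D_1$ lie in balls of radii $R_0$ and $R_1$ and $\cW\ge R_0^3+R_1^3$, then $n(r)\ge cr^3$ for large $r$, with no exceptional media (Theorem \ref{upper}).
\item A generic $C^1$ medium has infinitely many eigenvalues, none of them real (Theorem \ref{noreal}).
\end{enumerate}

Several ideas come from the theory of scattering resonances. Upper bounds by determinants are classical there \cite{DZ,St}. Counting sign changes on the imaginary axis is due to Lax and Phillips \cite{LP}; see also \cite{Be}. Plurisubharmonic dependence on a parameter was introduced by Christiansen \cite{Chr} and developed in \cite{DV}. Weyl laws for resonances near the real axis are known for strictly convex transparent obstacles \cite{CPV} and for random potentials \cite{Sj}. Problem \eqref{ete1}--\eqref{ete2} differs from these in that it couples two exterior domains through an indefinite form. Their contributions to the count of Lax and Phillips may have opposite signs, and we separate them by a dilation. For the Weyl law we treat the frequencies inside and outside the shell as independent complex variables. This requires neither an eigenvalue-free sector nor any smoothness of the coefficients.

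Section \ref{Preliminary} collects standard tools. Section \ref{ETP} constructs a determinant whose zeros are the eigenvalues. Sections \ref{Imaginary}, \ref{Weyl} and \ref{Real} treat the imaginary eigenvalues, the Weyl asymptotics and the real eigenvalues. Section \ref{Summary} is a summary, and two technical lemmas are proved in the Appendix.

\section{Preliminary results}\label{Preliminary}
After a translation and a dilation, $0\in D$ and $\overline{D_1}$ lies in the unit ball $B$. We write $k=i\sigma$. All forms are bilinear.

\subsection{Energy estimates}
For $\sigma>0$ let $\|u\|_{O}^2=\int_O|\curl u|^2+\sigma^2|u|^2$. Let $\fe_1(u,u')=\int A\curl u\cdot\curl u'+\sigma^2Nu\cdot u'$, and let $\fe_0$ be the same form with $A=N=I$. Suppose $u$ solves either equation in \eqref{ete1} in an open set $O'\supset\supset O$. Testing with $\chi^2\overline u$ for a cutoff $\chi$ gives Caccioppoli's inequality
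\begin{equation}\label{cacc}
\|u\|_O^2\le C\int_{O'\setminus O}|u|^2\le C\sigma^{-2}\|u\|_{O'}^2 .
\end{equation}
The next lemma is the T-coercivity estimate of \cite{Ch,ZM}, with the dependence on $\sigma$ recorded.

\begin{lemma}\label{Tcoercive}
Consider $\fe_1(w,w')-\fe_0(v,v')$ on pairs in $H(\curl,\Omega)$ with equal tangential traces on $\partial D$. For large $\sigma$ this form is invertible, uniformly in the norm $\|w\|_\Omega+\|v\|_\Omega$.
\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ equal one near $\partial D$ and be supported where Assumption \ref{wall} holds. If $A,N\le(1-c)I$, test with the conjugate of $(w-2\chi v,-v)$. The result is $\fe_1(w,\overline w)+\fe_0(v,\overline v)-2\fe_1(w,\chi\overline v)$. It is coercive because $\fe_1(\chi v,\chi\overline v)\le(1-c+C/\sigma)\fe_0(v,\overline v)$. In the other case use $(w,2\chi w-v)$.
\end{proof}

For a compactly supported $\chi$ equal to one near $\overline D$, define
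$$
[u,u']_\chi=\int A\curl u\cdot(\nabla\chi\times u')-A\curl u'\cdot(\nabla\chi\times u).
$$
This does not change if $\chi$ is altered in a region where $u$ and $u'$ solve the same equation. In that case we omit $\chi$. For fields of the second equation in \eqref{ete1} we take $A=I$ here.

We also need the Weyl law for a perfect conductor with bounded measurable coefficients in a Lipschitz domain \cite{ABF,BF,Fi}. The positive eigenvalues $\lambda_j$ of $N^{-1}\curl A\curl$ in $S$, with zero tangential trace, satisfy
\begin{equation}\label{pec}
\#\{j:\lambda_j\le r^2\}=\cW r^3+o(r^3).
\end{equation}
For a vacuum domain $O$ the constant is $|O|/3\pi^2$.

\subsection{Spherical waves}
The modified Riccati--Bessel functions are
\begin{equation}\label{bessel}
\kappa_l(t)=e^{-t}\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!\,(2t)^j},\qquad 2\iota_l(t)=\kappa_l(-t)-(-1)^l\kappa_l(t).
\end{equation}
They satisfy $\iota_l'\kappa_l-\iota_l\kappa_l'=1$. A mode $m$ consists of a degree $l\ge1$, a real spherical harmonic $Y$ of that degree, a type (TE or TM), and a sign $s_m$. The sign is $+1$ for modes of $w$ and $-1$ for modes of $v$. With $X=\hat x\times\nabla Y$ normalized in $L^2(\partial B)$, the regular and outgoing waves are
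$$
u^{TE}=\frac{\iota_l(\sigma|x|)}{\sqrt\sigma\,|x|}X,\quad d^{TE}=\frac{\kappa_l(\sigma|x|)}{\sqrt\sigma\,|x|}X,\quad
u^{TM}=\sigma^{-1}\curl u^{TE},\quad d^{TM}=-\sigma^{-1}\curl d^{TE}.
$$
Then $[d_m,u_{m'}]=\delta_{mm'}$ and $[d_m,d_{m'}]=[u_m,u_{m'}]=0$. Put $\pi_m=(-1)^l$ for TE modes, $\pi_m=-(-1)^l$ for TM modes, and $\Pi=\dg(\pi_m)$. By \eqref{bessel},
\begin{equation}\label{reflect}
d_m+2\pi_mu_m\quad\mbox{is the outgoing wave at the wave number }-i\sigma .
\end{equation}

Let $\gamma_l(k)=-\sigma\kappa_l'(\sigma)/\kappa_l(\sigma)$, and define functions of $k$ by
$$
(g_m,o_m,j_m)=(\gamma_l,\kappa_l(\sigma),\iota_l(\sigma))\ \mbox{ for TE},\qquad
(g_m,o_m,j_m)=(\sigma^2/\gamma_l,\kappa_l'(\sigma),\iota_l'(\sigma))\ \mbox{ for TM}.
$$
The $g_m$ are the eigenvalues of the exterior Calder\'on form. The zeros $k\neq0$ of the $j_m$ are the perfect conductor frequencies of $B$. The asymptotics of large order \cite{Ol} give, for all complex $\sigma$,
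\begin{equation}\label{high}
\gamma_l=l+O(1+|\sigma|),\qquad|j_m/o_m|\le e^{-l}\qquad\mbox{if }l\ge C(1+|\sigma|).
\end{equation}
Now let $|\sigma|\ge1$ and $\re\sigma\ge\delta|\sigma|$. The numbers $\gamma_l$ and $\sigma\iota_l'/\iota_l$ are the values of the sectorial form $\int y'^2+(l(l+1)t^{-2}+\sigma^2)y^2$ on the finite energy solutions with $y(1)=1$, in $(1,\infty)$ and $(0,1)$ respectively. Hence they and their sum have moduli between $c\delta(l+|\sigma|)$ and $C(l+|\sigma|)/\delta$. It follows that
\begin{equation}\label{sector}
|g_m(k)|\le C\delta^{-1}g_m(i|k|),\qquad |o_mj_m|\asymp|k|/g_m(i|k|)\ \mbox{ for fixed }\delta.
\end{equation}

\subsection{Determinants and subharmonic functions}
Let $\mu_j(X)$ be the singular values of $X$, and put $\fD(X)=\sum_j\log(1+\mu_j(X))$. For trace class operators \cite{Si},
\begin{equation}\label{rotfeld}
\log|\det(I+X)|\le\fD(X),\qquad\fD(X+Y)\le\fD(X)+\fD(Y).
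\end{equation}
We use the following standard consequences of the sub-mean value inequality and the Riesz representation \cite{Ho}. The bound on real planes is obtained one variable at a time.

\begin{lemma}\label{psh}
Consider plurisubharmonic functions on a domain in $\C^d$ that are locally uniformly bounded above and uniformly bounded below at one point. They form a relatively compact set in $L^1_{loc}$ and have locally bounded Riesz masses. They are locally uniformly bounded in $L^1$ on the planes $\R^d+iy$. For nonpositive functions these bounds are proportional to the modulus at the given point. If $d=1$, convergence in $L^1_{loc}$ implies convergence in $L^1$ on compact segments.
\end{lemma}

\section{The exterior transmission problem}\label{ETP}
\subsection{Variational formulation}
Let $\bU$ be the space of pairs $U=(w,v)$ in $H(\curl,B\setminus\overline D)$ with $\nu\times w=\nu\times v$ on $\partial D$. Let $e_m(U)$ be the coefficients of their tangential traces on $\partial B$ in orthonormal vector harmonics. Problem \eqref{ete1}--\eqref{ete2} reads $a_k(U,\cdot)=0$, where
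$$
a_k(U,U')=\fe_1(w,w')-\fe_0(v,v')+\sum_ms_mg_m(k)e_m(U)e_m(U')
$$
and the integrals are over $B\setminus\overline D$. We also write $a_k$ for the operator of this form.

Near a given $k\ne0$ only finitely many $g_m$ have poles. For each of these, introduce an amplitude $b_m$, add the equation $e_m(U)=o_mb_m$, and replace $g_me_m(U)$ by $(o_mg_m)b_m$. The bordered system is holomorphic and its kernel is the eigenspace. The {\it algebraic multiplicity} of an eigenvalue is its Gohberg--Sigal multiplicity for this system \cite[Appendix C]{DZ}. It is at least the dimension of the eigenspace, and it does not change if more modes are bordered.

We work at $k=r\zeta$, where $r$ is large and $\zeta$ lies in a fixed annulus $\cA=\{1/C_0<|\zeta|<C_0\}$. Let $\cL$ be the space of $L^2$ pairs with weights $(N,I)$, and give $\bU$ the norm
$$
\|U\|_r^2=\int A\curl w\cdot\curl\overline w+|\curl v|^2\,dx+r^2\|U\|_{\cL}^2 .
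$$
Then $J:\bU\to\cL$, $JU=rU$, is a contraction. Let $\bZ\subset\bU$ consist of the curl-free pairs, let $P$ be the orthogonal projection on $\bZ$, and let $Q=I-P$. These projections do not depend on $r$. The map $(\Gamma U)_m=g_m(ir)^{1/2}e_m(U)$ is uniformly bounded into $\ell^2$, because $\|\Gamma U\|^2$ is the least energy of an extension of $U$ across $\partial B$.

Call a family of operators $X_r$ {\it admissible} if $\mu_j(X_r)\le C\min(1,rj^{-1/3})$. Then its Schatten norm satisfies $\|X_r\|_4^4\le Cr^3$. Call it {\it negligible} if it is uniformly bounded and, for some $\eta>0$, lies within $Cr^{-\eta}$ of operators of rank at most $Cr^{3-\eta}$. Negligible families form an ideal, and $X_r$ is negligible if $X_r^*X_r$ is. We write $\equiv$ for equality modulo this ideal. A family with both properties satisfies $\|X_r\|_4^4\le Cr^{3-\eta}$. The exponent $\eta\in(0,1)$ may decrease from line to line.

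Let $M=Q-\zeta^{-2}P$, and let $L(k)$ be the operator on $\bU$ representing $a_k(MU,\overline{U'})$. By the proof of Lemma \ref{Tcoercive}, $L_*:=L(ir)$ and its inverse are uniformly bounded. Let $s$ denote multiplication by $+1$ on the first field and by $-1$ on the second, and let $\rho=\dg(g_m(k)/g_m(ir))$. Then
\begin{equation}\label{difference}
L(k)-L_*=-(\zeta^2+1)J^*sJQ+\Gamma^*s(\rho\Gamma M-\Gamma).
\end{equation}
Call a mode {\it low} if $l\le C_1r$ and {\it high} otherwise, where $C_1$ is so large that \eqref{high} applies to the high modes and gives $|\gamma_l|\ge l/2$.

\begin{lemma}\label{compact}
The family $JQ$ is admissible. The TM part of $\Gamma Q$, and the high part of the last term in \eqref{difference}, are admissible and negligible.
\end{lemma}
\begin{proof}
Let $YU=r(\tilde w,\tilde v)$, where $(\tilde w,\tilde v)$ is the projection of $U$ off $\bZ$ in the unweighted $L^2$ product. Both $\tilde w\pm\tilde v$ are divergence free and have zero normal trace on $\partial B$. On $\partial D$ the sum has zero normal trace and the difference has zero tangential trace. Gaffney's inequality \cite{ABDG} gives
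\begin{equation}\label{Y}
\|YU\|_{\cL}+r^{-1}\|YU\|_{H^1}\le C\|U\|_r.
\end{equation}
Since $JQ=(I-JPJ^*)Y$, the first claim follows.

Similarly $QU$ is bounded in $H^1$ near $\partial B$, so $\sum l|e_m(QU)|^2\le C\|U\|_r^2$. Hence the TM part of $\Gamma Q$ is $\dg(\min(1,r/l))$ times a uniformly bounded operator. The TE part of $\Gamma P$ is zero. Therefore $\rho\Gamma M-\Gamma$ equals
$$
\Big(\frac{\gamma_l(k)}{\gamma_l(ir)}-1\Big)\Gamma\ \mbox{ on TE modes},\qquad
\Big(\frac{\gamma_l(ir)}{\gamma_l(k)}-1\Big)\Gamma-\frac{\gamma_l(ir)}{\gamma_l(k)}(1+\zeta^2)\Gamma Q\ \mbox{ on TM modes}.
$$
By \eqref{high} the high part contains the same diagonal factor. Its singular values are $O(\min(1,rj^{-1/2}))$, which completes the proof.
\end{proof}

\subsection{The determinant}
Write $L_*^{-1}L(k)=I+K+F$, where $F$ comes from the low part of the last term in \eqref{difference}. Then $K$ is holomorphic and admissible. The operator $F$ is a sum of $O(r^2)$ operators of rank one, with norms at most $C(1+|\rho_m|)$. Let $p(x)=-x+x^2/2-x^3/3$, so that $\mathcal R(x):=(1+x)e^{p(x)}-1=O(x^4)$. Define
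\begin{equation}\label{f}
f(k)=\det\big((I+K+F)e^{p(K)}\big)\prod_{m\ \rm low}o_m(k).
\end{equation}
This is the determinant of the system bordered in all low modes, after multiplication by invertible holomorphic operators. So $f$ is holomorphic, and its zeros are the eigenvalues with their multiplicities.

\begin{theorem}\label{discrete}
The eigenvalues have finite multiplicity and no finite accumulation point, and $n(r)\le Cr^3$ for $r\ge1$. If $k>0$ is not an eigenvalue, then $a_k$ is invertible.
\end{theorem}
\begin{proof}
For fixed $r$, the proof of Lemma \ref{compact} shows that $L(k)-L_*$ is compact for all $k$ off the poles. It is holomorphic at $k=0$, since $\gamma_l(0)=l$. The analytic Fredholm theorem gives all claims except the bound.

By \eqref{bessel}, $o_m$ and $o_m\rho_m$ are $O(e^{Cr})$ for low modes. Also $\|\mathcal R(K)\|_1\le Cr^3$. So \eqref{rotfeld} gives $|f(r\zeta)|\le e^{Cr^3}$ on $\cA$. At $\zeta=i$ we have $K=F=0$ and $|o_m|\ge e^{-r}$, so $|f(ir)|\ge e^{-Cr^3}$. By Lemma \ref{psh} there are $O(r^3)$ zeros with $r/2\le|k|\le r$. Summing over dyadic $r$ completes the proof.
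\end{proof}

\section{Purely imaginary eigenvalues}\label{Imaginary}
\subsection{The scattering matrix}
Let $\re\sigma>0$ and suppose that $a_{i\sigma}$ is invertible. Given $c=(c^1,c^2)\in\ell^2$, split according to $s_m=\pm1$, put $u^j=\sum c^j_mu_m$. There is a unique solution of \eqref{ete1}--\eqref{ete2} with $w-u^1$ and $v-u^2$ in $H(\curl,\Omega)$. Outside $B$ these differences equal $\sum b_m^jd_m$, and we define $\cS c=b$. By \eqref{reflect},
\begin{equation}\label{kernel}
\ker(\Pi-2\cS)\ \mbox{ embeds in the eigenspace at }k=-i\sigma .
\end{equation}

Take open sets $O^1\supset\overline{D_1}$ and $O^2\supset\overline D$ with closures in $B$. Let $Hc$ be the pair of restrictions of $(\sigma u^j,\curl u^j)$ to $O^j$. Choose cutoffs $\chi_j,\chi_j'$ supported in $O^j$ and equal to one near $\overline{D_1}$ or $\overline D$ respectively, with $\chi_j=1$ on the support of $\chi_j'$. The pair $\tilde U=(w-(1-\chi_1)u^1,\,v-(1-\chi_2)u^2)$ satisfies
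$$
a_{i\sigma}(\tilde U,U')=-[u^1,w']_{\chi_1}+[u^2,v']_{\chi_2},\qquad b^j_m=[\tilde U^j,u_m]_{\chi_j'} .
$$
Thus
\begin{equation}\label{factor}
\cS=H^tT_2\,a_{i\sigma}^{-1}\,T_1H,
\end{equation}
where $T_1,T_2$ are uniformly bounded for $|\sigma|\asymp r$. The waves $u_m$ decay faster than exponentially in $l$ on $B$, so $\cS$ is of trace class and continuous in $\sigma$. For two solutions, \eqref{ete2} gives $[w,w']=[v,v']$. Hence $s\cS$ is real symmetric when $\sigma$ is real.

\subsection{Existence}
In this section only, we add the following hypothesis.

\begin{assum}\label{outer}
There are bounded open sets $O_1\subset\subset O_2$ with $\overline D\subset O_1$, a sign $\pm$ and $c>0$ such that $\pm(A-I)\ge0$ and $\pm(N-I)\ge0$ outside $O_1$, and $\pm(N-I)\ge cI$ in $O_2\setminus O_1$.
\end{assum}

This holds if the contrasts keep their sign, in the weak sense, throughout $S$. It also holds if either alternative of Assumption \ref{wall} is valid in $S$ near $\partial D_1$, whatever the medium in between.

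Let $G_O(\sigma)$ be the compact operator of the form $\|\sum c_mu_m\|_O^2$ on the modes of one field. Since $u_m(x;\sigma)=\sigma^{1/2}u_m(\sigma x;1)$, we have $G_{qO}(\sigma)=G_O(q\sigma)$.

\begin{lemma}\label{sandwich}
Under Assumption \ref{outer} there are a bounded open set $O\supset\overline D$ and $q>1$ such that, for large real $\sigma$,
$$
\mp2s\cS\ \ge\ G_O(q\sigma)\oplus(-G_O(\sigma)).
$$
\end{lemma}
\begin{proof}
Choose open sets with $\overline D\subset O_0\subset\subset O$, and $q>1$, so that $O\cup qO\subset\subset O_1$. Let $c$ be real. Let $w^0=u^1+w^s$ solve the first equation of \eqref{ete1} in all of $\R^3$, with $w^s\in H(\curl,\R^3)$. Let $b^0$ be the coefficients of $w^s$ outside $B$. With $V=\fe_1-\fe_0$ we have $\fe_0(w^s,\cdot)=-V(w^0,\cdot)$ and $\fe_1(w^s,\cdot)=-V(u^1,\cdot)$. Therefore
$$
-b^0\cdot c^1=V(w^0,u^1)=V(w^0,w^0)+\fe_0(w^s,w^s)=V(u^1,u^1)-\fe_1(w^s,w^s).
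$$
For $y=w^0$ and for $y=u^1$, Assumption \ref{outer} and \eqref{cacc} give $\pm V(y,y)\ge(c_0\sigma^2-C)\|y\|_{O_1}^2$ with $c_0>0$. Use the expression in $w^0$ for the upper sign and the expression in $u^1$ for the lower sign. In both cases
\begin{equation}\label{q0}
\mp b^0\cdot c^1\ge c_1\big(\|u^1\|_{O_1}^2+\|w^0\|_{O_1}^2\big),\qquad c_1>0.
\end{equation}

Let $\chi$ be supported in $O_0$ and equal one near $\overline D$. Lemma \ref{Tcoercive}, applied to $(w,v)-(1-\chi)(w^0,u^2)$, bounds the norms of $w$ and $v$ in $O_0\setminus D$ by $C(\|w^0\|_{O_0}+\|u^2\|_{O_0})$. Evaluating the brackets outside $B$ gives
$$
s\cS c\cdot c-b^0\cdot c^1=[w,w^0]-[v,u^2].
$$
Evaluating them with $\chi$ shows that this is $O(\|w^0\|_{O_0}^2+\|u^2\|_{O_0}^2)$. By \eqref{cacc}, $\|w^0\|_{O_0}$, $\|u^1\|_{qO}$ and $\|u^2\|_{O_0}$ are at most $C/\sigma$ times $\|w^0\|_{O_1}$, $\|u^1\|_{O_1}$ and $\|u^2\|_O$ respectively. Together with \eqref{q0} this proves the lemma.
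\end{proof}

\begin{theorem}\label{imaginary}
Under Assumptions \ref{wall} and \ref{outer} there is $c>0$ such that, for all large $r$, at least $cr^2$ eigenvalues lie on $[-ir,0)$, counted with geometric multiplicity.
\end{theorem}
\begin{proof}
For a self-adjoint involution $\Pi'$ and a compact self-adjoint $X$, let $\ind X$ be the index of the pair formed by the negative spectral projections of $\Pi'$ and $\Pi'+X$. We use the following properties \cite{Pu}. The index is nondecreasing in $X$ and additive over direct sums. Along a continuous path it changes only where $\Pi'+X$ has a kernel, and by at most the dimension of the kernel. For $G\ge0$, $\ind G$ counts the eigenvalues of $G^{1/2}\Pi'G^{1/2}$ in $(-\infty,-1]$, and $-\ind(-G)$ counts those in $(1,\infty)$.

Take $\Pi'=\pm s\Pi=\Pi_1\oplus(-\Pi_1)$ and $X=\mp2s\cS$. Let $\mathfrak m(\sigma)$ be the index of $G_O(\sigma)$ relative to $\Pi_1$. Lemma \ref{sandwich} gives $\ind X\ge\mathfrak m(q\sigma)-\mathfrak m(\sigma)$. Let $n_0(r)$ be the count in the theorem. By \eqref{kernel},
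\begin{equation}\label{telescope}
n_0(\sigma)\ge\mathfrak m(q\sigma)-\mathfrak m(\sigma)-C .
\end{equation}

For the ball of radius $R$ about the origin, $G$ is diagonal with entries $\iota_l\iota_l'(\sigma R)$. By the power series of $\iota_l$, these are at least one for $2l+1\le\sigma R$, and less than one for $l\ge C\sigma R$. In each degree, half of the entries of $\Pi_1$ equal $-1$. Since $O$ lies between two such balls, $c\sigma^2\le\mathfrak m(\sigma)\le C\sigma^2$ for large $\sigma$. Summing \eqref{telescope} over $\sigma=q^{-j}r$, $1\le j\le j_0$, gives
$$
j_0\,n_0(r)\ge(c-Cq^{-2j_0})r^2-Cj_0 .
$$
A large fixed $j_0$ completes the proof.
\end{proof}

\section{Weyl asymptotics}\label{Weyl}
We now replace $N$ by $zN$ in $S$, while keeping the norms of Section \ref{ETP}. Let $\mathcal I$ be the open set of $z>0$ for which Assumption \ref{wall} still holds. Let $s_z=s+(z-1)1_S$, where $1_S$ acts on the first field only. The first term on the right of \eqref{difference} becomes
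\begin{equation}\label{differencez}
-J^*(\zeta^2s_z+s)JQ+(z-1)J^*1_SJP .
\end{equation}

\subsection{The static problem}
The second term in \eqref{differencez} is not compact. To remove it, let $\beta_z$ be the operator on $\bZ$, with the inner product of $\cL$, whose quadratic form is
$$
(s_zU,U)_{\cL}+\sum_{m\ \rm TM}s_ml^{-1}|e_m(U)|^2 .
$$
It is bounded by the trace theorem, and it does not depend on $r$.

\begin{lemma}\label{static}
The operator $\beta_z$ is invertible for all nonreal $z$, for all $z\in\mathcal I$ outside a discrete subset, and for some $z<0$.
\end{lemma}
\begin{proof}
Write $\beta_z=\beta_0+z\beta'$ with $\beta'\ge0$. Suppose $z$ is nonreal and $\beta_zU=0$. Taking imaginary parts gives $w=0$ in $S$. Then $(w,0)$ and $(0,v)$ belong to $\bZ$, and testing with them gives $U=0$. So $\beta_z$ is injective.

Let $z\in\mathcal I$. For large $r$ the operator $L(z,ir)$ is invertible. Modulo compact operators it is block diagonal, with $\bZ$ block $\beta_z$. So the self-adjoint operator $\beta_z$ is Fredholm. It is invertible at nearby nonreal points, and the analytic Fredholm theorem gives the second claim. Fix $z_0\in\mathcal I$ with $\beta_{z_0}$ invertible. Since $\beta'^{1/2}\beta_{z_0}^{-1}\beta'^{1/2}$ is self-adjoint, the first claim follows.

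Let $\bZ_S\subset\ker\beta_0$ consist of the pairs with $v=0$ and $w=0$ outside $S$. Restriction identifies $\bZ/\bZ_S$ with a space of curl-free pairs on $B\setminus\overline{D_1}$ and $B\setminus\overline D$. This space contains all pairs of gradients, so it is closed and of finite codimension. On the space of all curl-free pairs, the form of $\beta_0$ is the direct sum of a positive definite and a negative definite form. Hence $\beta_0$ is Fredholm of index zero on $\bZ/\bZ_S$. On $\bZ_S$ the form of $\beta'$ is coercive. Eliminating $\bZ_S$ from $\beta_z$ leaves $\beta_0+O(z)$. So $\beta_z$ is Fredholm of index zero for small $z\ne0$, and the analytic Fredholm theorem gives the last claim.
\end{proof}

\subsection{Comparison with perfectly conducting walls}
In this subsection either $z=1$, or $\beta_1$ is invertible and $z$ ranges over a compact subset of $\mathcal Z:=\{z\neq0:\beta_z\mbox{ is invertible}\}$. Put $E_z=Q+\beta_1^{-1}\beta_zP$, with $E_1=I$ in all cases. Define $K$ and $F$ as before, now from
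$$
E_z^{-1}L_*^{-1}L(z,k)=I+K+F,
$$
and define $f(z,k)$ by \eqref{f}.

We call $S$ and $B\setminus\overline{D_1}$ for the first field, and $B\setminus\overline D$ for the second, the three {\it pieces}. Let $\bU_0\subset\bU$ consist of the pairs with zero tangential trace on the boundary of each piece, and put $\bZ_0=\bZ\cap\bU_0$. Let $Q_0$, $P_1$ and $R$ be the orthogonal projections on $\bU_0\ominus\bZ_0$, $\bZ\ominus\bZ_0$ and $\bU\ominus\bU_0$. Then $Q-Q_0=R-P_1$. The following lemma is proved in the Appendix.

\begin{lemma}\label{layer}
Let $s'$ be bounded and constant on each piece. Then $XJ^*s'JX'$ is negligible for $X\in\{R,P_1\}$ and $X'\in\{Q,Q_0\}$.
\end{lemma}

The same product is zero when $X$ is the projection on $\bZ_0$, because $s'$ preserves $\bZ_0$. The range of $Q_0$ has an orthogonal basis of perfect conductor eigenfields of the pieces, with eigenvalues $\lambda_j>0$. Let $K_0$ vanish on the orthogonal complement, and be diagonal in this basis with entries
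$$
-\frac{zk^2+r^2}{\lambda_j+r^2}\ \mbox{ on }S,\qquad-\frac{k^2+r^2}{\lambda_j+r^2}\ \mbox{ on the other two pieces}.
$$
Then $f_0:=\det(I+\mathcal R(K_0))=f_1(zk^2)f_2(k^2)$. The zeros of $f_1$ are the eigenvalues of $S$, and those of $f_2$ are the eigenvalues of the other pieces.

\begin{lemma}\label{compare}
The families $K$ and $K_0$ are admissible, and $K\equiv K_0$. If $z\zeta^2$ and $\zeta^2$ have distance at least $\delta\in(0,1)$ from $[0,\infty)$, then for every trace class $X$
\begin{equation}\label{detcompare}
\log\big|\det\big((I+K+X)e^{p(K)}\big)\big|\le\log|f_0|+C\delta^{-1}r^{3-\eta}+\fD(C\delta^{-1}X).
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas \ref{compact} and \ref{layer}, $QL_*P=QJ^*sJP+Q\Gamma^*s\Gamma P\equiv0$ and $QJ^*1_SJP\equiv0$. Also $PL_*P\equiv\beta_1P$, since $l/\gamma_l(ir)-1=O(\min(1,r/l))$. Hence
$$
L_*E_z-L_*\equiv(\beta_z-\beta_1)P\equiv(z-1)J^*1_SJP .
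$$
All the errors here are admissible, so $K$ is admissible by \eqref{differencez}. Moreover $L_*E_zK\equiv-J^*(\zeta^2s_z+s)JQ$.

For $X_1=J(Q-Q_0)=J(R-P_1)$, Lemma \ref{layer} shows that $X_1^*X_1$ is negligible. Thus $JQ\equiv JQ_0$. Using the lemma once more,
$$
L_*E_zK\equiv-Q_0J^*(\zeta^2s_z+s)JQ_0=L_*K_0 .
$$
The last equality holds because $L_*=s$ on $\bU_0$. Finally $PQ_0=P_1J^*JQ_0\equiv0$, so $E_zK_0\equiv K_0$ and $K\equiv K_0$. Admissibility of $K_0$ follows from \eqref{pec}.

Expanding $\mathcal R$ in its power series and using H\"older's inequality gives
$$
\|\mathcal R(K)-\mathcal R(K_0)\|_1\le C\|K-K_0\|_4(\|K\|_4+\|K_0\|_4)^3\le Cr^{3-\eta}.
$$
The diagonal operator $I+\mathcal R(K_0)$ has an inverse of norm $O(1/\delta)$. Factoring it out and applying \eqref{rotfeld} gives \eqref{detcompare}.
\end{proof}

As in Theorem \ref{discrete}, it follows that $r^{-3}\log|f(z,r\zeta)|$ satisfies the hypotheses of Lemma \ref{psh}. The function
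$$
h(z,\zeta):=r^{-3}\log\Big|f\Big/\Big(f_0\prod_{m\ \rm low}o_m\Big)\Big|
$$
is plurisubharmonic where $\im\zeta>0$ and $z\zeta^2\notin[0,\infty)$. In this region $F$ has rank $O(r^2)$ and, by \eqref{sector}, norm $O(1/\delta)$. So, with $\delta$ as in Lemma \ref{compare},
\begin{equation}\label{h}
h\le C\delta^{-1}r^{-\eta},\qquad h(1,i)=0 .
\end{equation}

\subsection{The lower bound}
Let $n_z(r,\theta)$ be the counting function for the permittivity $zN$ in $S$.

\begin{theorem}\label{lower}
For almost every $z\in\mathcal I$ and every $\theta>0$,
$$
\liminf_{r\to\infty}r^{-3}n_z(r,\theta)\ge z^{3/2}\cW .
$$
\end{theorem}
\begin{proof}
By Lemma \ref{static}, after rescaling $N$ it suffices to treat $z$ near $1$ when $\beta_1$ is invertible. Put $\zeta=e^t$, $z=e^{2a}$ and $t_1=t+a$, so that $z\zeta^2=e^{2t_1}$. Write $t=x+i\tau$. In these variables
$$
u(t_1,t):=r^{-3}\log|f|=u_1(t_1)+u_2(t)+h,\qquad u_1=r^{-3}\log|f_1| .
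$$
Both $u$ and $u_1$ satisfy the hypotheses of Lemma \ref{psh}. Fix $\varphi\in C_0^\infty(-\infty,0)$ with $0\le\varphi\le1$, and take $\cA$ wide enough to contain $e^x$ for $x$ in its support. Let $\delta=r^{-\eta_1}$ with $\eta_1>0$ small, and let $\epsilon=\delta^{1/4}$.

{\it Step 1:} We claim that $h$ is $O(\delta^{-C}r^{-\eta})$ in $L^1$ on the real planes
\begin{equation}\label{planes}
(\im t_1,\im t)=(\delta,\delta),\ (\delta^2,\delta^2),\ (-\delta,\delta),\ (-\delta,\delta^2),
\end{equation}
for $x$ in the support of $\varphi$ and $\re a$ small.

We join these planes to $(z,\zeta)=(1,i)$ within the region where $h$ is plurisubharmonic. For the first two, keep $z$ real and decrease $\arg\zeta$. For the other two, first move $z$ from $1$ to $i$ while keeping $z\zeta^2=-1$. Then keep $\zeta=e^{i\pi/4}$ and move $z$ counterclockwise to $e^{-3\pi i/4}$, crossing the negative axis at a point given by Lemma \ref{static}. We arrive in the connected set $\{0<2\arg\zeta<-\arg z<\pi\}$, which contains the last two planes.

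These paths are covered by chains of $O(\log(1/\delta))$ overlapping polydiscs. Consecutive radii are comparable, all radii are at least $c\delta^2$, and the doubled polydiscs stay at distance $c\delta^2$ from the boundary of the region. By \eqref{h}, $h-C\delta^{-2}r^{-\eta}$ is nonpositive on them and equals $-C\delta^{-2}r^{-\eta}$ at $(1,i)$. By Lemma \ref{psh}, the mean of its modulus grows by at most a fixed factor at each link. A last application of that lemma, to the real planes, proves the claim. We choose $\eta_1$ so that the bound is $o(\delta)$.

{\it Step 2:} Let $\chi(\tau)$ be the tent function supported in $[-\delta,\delta]$ with peak $\chi(\delta^2)=1$. Let $\ell(g)=\int g\chi''$. This is a combination of $g(-\delta)$, $g(\delta^2)$ and $g(\delta)$ with coefficients $O(1/\delta)$, and it annihilates constants. Let $\psi\ge0$ be a mollifier of width $\epsilon$ centered at a small real $a_0$, and put
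$$
\Phi(y,\tau)=\iint u(x+a+iy,\,x+i\tau)\varphi(x)\psi(a)\,dx\,da .
$$
Define $\Phi_1(y)$ in the same way from $u_1$.

For fixed $t_1$ with $\im t_1=-\delta$, test the subharmonic function $u(t_1,\cdot)$ against the Laplacian of $\varphi(x)\psi(\re t_1-x)\chi(\tau)$. Integrating in $\re t_1$ and using the $L^1$ bounds on real planes, we get
$$
\ell\big(\Phi(-\delta,\tau)\big)\ge-C\delta\epsilon^{-3}=-o(1).
$$
At $\tau=\delta$ and $\tau=\delta^2$, Step 1 gives
$$
\Phi(\tau,\tau)-\Phi(-\delta,\tau)=\Phi_1(\tau)-\Phi_1(-\delta)+o(\delta),
$$
since $u_2$ cancels. At $\tau=-\delta$ this identity is trivial. Therefore
\begin{equation}\label{second}
\ell\big(\Phi(\tau,\tau)\big)\ge\ell(\Phi_1)-o(1).
\end{equation}
Up to $O(\delta/\epsilon)$, the two sides are the $\psi$-averages of the integrals of $\varphi\chi$ against the Laplacians of $u(t+a,t)$ and $u_1(t+a)$. These Laplacians are $2\pi r^{-3}$ times the counting measures of the zeros of $f$ and $f_1$.

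Fix a smooth $\chi_\theta$ supported in $(-\theta,\theta)$, with $0\le\chi_\theta\le1$ and $\chi_\theta=1$ near zero. Summing over the eigenvalues for $z=e^{2a}$, put
$$
m_r(a)=r^{-3}\sum_k\varphi(\log(|k|/r))\,\chi_\theta(\arg k)\le r^{-3}n_z(r,\theta).
$$
For large $r$ we have $\chi\le\chi_\theta$, and $\chi(0)\to1$. So \eqref{second} and \eqref{pec} give, uniformly in $a_0$,
\begin{equation}\label{average}
\int m_r\psi\,da\ge3\cW e^{3a_0}\int\varphi(x)e^{3x}dx-o(1).
\end{equation}

{\it Step 3:} It remains to remove the average. We have $2\pi m_r(a)=\int u(t+a,t)\Delta(\varphi\chi_\theta)\,dx\,d\tau$. For complex $a$ in a fixed disc this is a difference of two subharmonic functions, bounded in $L^1_{loc}$ uniformly in $r$. On a smaller disc it is therefore a bounded harmonic function plus the logarithmic potential of a measure of bounded variation. A real translation by at most $\epsilon$ changes $\log|a-a'|$ by $O(\epsilon^{1/2})$ in $L^1_{loc}(\R)$, uniformly in $a'$. Hence $m_r(a_0)$ differs from the left side of \eqref{average} by at most $\epsilon^{1/4}$, outside a set of $a_0$ of measure $O(\epsilon^{1/4})$.

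These measures are summable along $r_j=e^{\sqrt j}$, and $r_{j+1}/r_j\to1$. The Borel--Cantelli lemma and monotonicity in $r$ give, for almost every $z$ near $1$,
$$
\liminf_{r\to\infty}r^{-3}n_z(r,\theta)\ge3\cW z^{3/2}\int\varphi(x)e^{3x}dx .
$$
Let $\varphi$ increase to the indicator of $(-\infty,0)$ and let $\theta\to0$, both along sequences. This completes the proof.
\end{proof}

\subsection{The upper bound and the Weyl law}
Now $z=1$. To estimate $f$ in the lower half-plane we use $\cB:=2H\Pi H^t$, with $H$ as in \eqref{factor}. The free Green's tensor is $\sum d_m(x)\otimes u_m(y)$ for $|x|>|y|$. By \eqref{reflect}, the difference of the Green's tensors at $-i\sigma$ and $i\sigma$ is
\begin{equation}\label{green}
2\sum_m\pi_mu_m(x)\otimes u_m(y)=\frac{\sigma}{8\pi^2}\int_{\mathbb S^2}(I-\omega\otimes\omega)e^{\sigma\omega\cdot(x-y)}d\omega .
\end{equation}
These sums are over the modes of one field.

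\begin{lemma}\label{below}
Let $\tilde f=f_0/\prod_{m\ \rm low}j_m$. As $r\to\infty$, $r^{-3}\log|f/\tilde f|\to0$ in $L^1_{loc}$ on the upper half of $\cA$. On compact subsets of the lower half, with $k=-i\sigma$,
$$
\log|f(k)/\tilde f(k)|\le\fD(C\cB)+o(r^3).
$$
\end{lemma}
\begin{proof}
By \eqref{sector}, $|o_mj_m|\asymp1$ for low modes on compact subsets of the upper half. The first claim follows from \eqref{h} and Lemma \ref{psh}.

For the second, let $\hat u_m,\hat d_m$ be the trace coefficients of $u_m,d_m$ on $\partial B$, and put $\hat o_m=\hat d_m+2\pi_m\hat u_m$. From $[d_m,u_m]=1$ and \eqref{reflect},
$$
g_m(-i\sigma)-g_m(i\sigma)=-2\pi_m/(\hat o_m\hat d_m).
$$
For high modes this is $O(e^{-l}g_m(ir))$, by \eqref{high} and \eqref{sector}. So $K(-i\sigma)-K(i\sigma)$ is bounded in trace norm.

Suppose $a_{i\sigma}$ is invertible. A unit surface current in the mode $m$ on $\partial B$ produces the free field $\hat d_mu_m$ in $B$. Hence the matrix of $ea_{i\sigma}^{-1}e^ts$ is $\hat u\hat d+\hat d\cS\hat d$, where hats denote diagonal matrices. Now
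$$
I-2\Pi\hat o^{-1}\hat d^{-1}(\hat u\hat d+\hat d\cS\hat d)=\hat o^{-1}(I-2\Pi\cS)\hat d .
$$
Apply this to finitely many modes and pass to the limit. With \eqref{factor} we obtain
$$
\det(a_{i\sigma}^{-1}a_{-i\sigma})\prod_m\frac{\hat o_m}{\hat d_m}=\det(I-2\Pi\cS)=\det(I-a_{i\sigma}^{-1}T_1\cB T_2).
$$
Here $|\hat o_m/\hat d_m|=|o_m(-i\sigma)/o_m(i\sigma)|$, and the product over the high modes is $1+o(1)$. Since $M$ is even in $k$, it follows that
$$
|f(-i\sigma)|\le C\big|\det\big((I+K+F-L_*^{-1}T_1\cB T_2M)e^{p(K)}\big)\big|\prod_{m\ \rm low}|o_m|,
$$
with $K$, $F$ and $o_m$ evaluated at $i\sigma$. By continuity this holds also when $a_{i\sigma}$ is not invertible. Apply \eqref{detcompare} and \eqref{rotfeld}, and note that $|\tilde f|$ is even. This proves the lemma.
\end{proof}

The next estimate is also proved in the Appendix.

\begin{lemma}\label{chord}
Let $O$ be bounded, open and convex, and let $\Xi(\omega)$ be a matrix polynomial of rank at most two on $\mathbb S^2$. Let $\cB_k$ be the operator on $L^2(O)$ with kernel $\int_{\mathbb S^2}\Xi(\omega)e^{ik\omega\cdot(x-y)}d\omega$. For each $\varepsilon>0$ there is $\theta_0>0$ such that, for $|\arg k|\le\theta_0$ and $|k|\to\infty$,
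$$
\fD(|k|^4\cB_k)\le\big(2|O|/\pi+\varepsilon\big)|k|^2|\im k|+O(|k|^2\log|k|).
$$
\end{lemma}

\begin{theorem}\label{upper}
Every medium satisfying Assumption \ref{wall} has the following properties.
\begin{enumerate}
\item The eigenvalues near the real axis satisfy
$$
\lim_{\theta\to0}\limsup_{r\to\infty}\frac{n(r,\theta)}{r^3}\le\cW+\frac{|\conv D_1\setminus D_1|+|\conv D\setminus D|}{3\pi^2}.
$$
\item If $D$ and $D_1$ lie in balls of radii $R_0$ and $R_1$, and $\cW\ge R_0^3+R_1^3$, then $\liminf r^{-3}n(r)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{psh}, any sequence $r\to\infty$ has a subsequence along which $r^{-3}\log|f/\tilde f|$ converges in $L^1_{loc}(\cA)$ to a function $g$, and $r^{-3}$ times the counting measure of the points $k/r$ converges to a measure $\mathfrak n$. Apply \eqref{pec} to the three pieces and to the two copies of $B$. Off the negative real axis we find
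\begin{equation}\label{riesz}
\Delta g=2\pi\big(\mathfrak n-3\cW_0x^2dx|_{\R_+}\big),\qquad\cW_0:=\cW-\frac{|D_1|+|D|}{3\pi^2}.
\end{equation}
By Lemma \ref{below}, $g=0$ in the upper half of $\cA$.

{\it (i)}\quad Take $O^1,O^2$ convex and let $V=|O^1|+|O^2|$. By \eqref{green}, each block of $\cB$ is $\sigma^3$ times an operator of the form in Lemma \ref{chord}. So, writing $\zeta=x+i\tau$,
$$
g\le(2V/\pi+o(1))x^2|\tau|\qquad\mbox{as }\tau\uparrow0,\ x>0 .
$$
Let $\chi\in C_0^\infty(\R)$ be nonnegative and convex on $\tau\le0$, with $\chi(0)=1$. Then $\int_{-\infty}^0|\tau|\chi''d\tau=1$. Test \eqref{riesz} with $\varphi(x)\chi(\tau/\delta)$, $\varphi\ge0$, and let $\delta\to0$. The term containing $\varphi''$ tends to zero, and we get
$$
\mathfrak n|_{\R_+}\le3\big(\cW_0+V/3\pi^2\big)x^2dx .
$$
The eigenvalues with $|k|\le2r/C_0$ number at most $CC_0^{-3}r^3$ for large $r$, by Theorem \ref{discrete}. Apply the above along sequences $\theta\to0$, $r\to\infty$ that realize the left side of the first claim. Then let $C_0\to\infty$ and shrink $O^1,O^2$ to the convex hulls.

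{\it (ii)}\quad Suppose the lower limit is zero. Then we can arrange $\mathfrak n=0$. By \eqref{riesz}, the function equal to $g$ for $\tau>0$ and to $g-2\pi\cW_0\im\zeta^3$ for $\tau<0$ is harmonic off the negative axis. It therefore vanishes, and $g(-it)=2\pi\cW_0t^3$.

On the other hand, let $\sigma$ be real. On a ball of radius $R$ the singular values of a block of $\cB$ are $2\iota_l\iota_l'(\sigma R)$, with multiplicity $2(2l+1)$. By \eqref{green} they do not depend on the center, and they decrease on subsets. Comparison of power series and the generating function of the modified Bessel functions $I_l$ give $\iota_l(x)\le xI_l(x)\le xe^{x\cosh1-l}$. Likewise $\iota_l'(x)\le(l+1+x)e^{x\cosh1-l}$. So such a block contributes at most
$$
\int_0^\infty8l\,(\sigma R\cosh1-l)_+\,dl+o(\sigma^3)=\tfrac43(\sigma R\cosh1)^3+o(\sigma^3)
$$
to $\fD(C\cB)$. Since $\frac43\cosh^31<5$, Lemma \ref{below} and convergence on segments give $2\pi\cW_0\le5(R_0^3+R_1^3)$. But the hypothesis gives $2\pi\cW_0\ge(2\pi-\frac89)(R_0^3+R_1^3)$, and $2\pi-\frac89>5$. This contradiction completes the proof.
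\end{proof}

Theorems \ref{lower} and \ref{upper} combine to give the Weyl law.

\begin{corollary}\label{weyl}
If $D$ and $D_1$ are convex, then for almost every $z\in\mathcal I$
$$
\lim_{\theta\to0}\liminf_{r\to\infty}\frac{n_z(r,\theta)}{r^3}=\lim_{\theta\to0}\limsup_{r\to\infty}\frac{n_z(r,\theta)}{r^3}=z^{3/2}\cW .
$$
For these media the eigenvalues determine the optical volume. For a homogeneous isotropic shell of known volume they determine the refractive index.
\end{corollary}

\begin{remark}
The exceptional set cannot be removed. Suppose $A=N=I$ outside a smooth convex $D_1'$ with $D\subset\subset D_1'\subset\subset D_1$. Theorem \ref{upper}, applied with $D_1'$, shows that the law fails at $z=1$.
\end{remark}

\section{Real eigenvalues}\label{Real}
Here we assume, as in \cite{ZM}, that $A$ and $N$ belong to $C^1(\overline S)$. Solutions are then continuous in $S$ by elliptic regularity. They also have the unique continuation property from open sets and from Cauchy data on a $C^2$ surface \cite{EY}. Fix $A$, and let $\mathcal N\subset C^1(\overline S)$ be the open set of symmetric positive $N$ that satisfy Assumption \ref{wall}.

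\begin{lemma}\label{span}
Let $(w,v)$ be an eigenpair with $k>0$. As $N'$ ranges over real symmetric matrices in $C_0^\infty(S)$, the numbers $\int N'w\cdot w$ span $\C$ over $\R$.
\end{lemma}
\begin{proof}
Otherwise, after multiplication by a constant, $w\otimes w$ is real in $S$. At each point $w$ is then real or purely imaginary. By continuity, after another such multiplication, $w$ is real on some ball. Unique continuation gives $\im w=0$ in $S$, and then in $\Omega$. A real outgoing field has no flux, so $w=0$ outside $D_1$ by Rellich's lemma. Hence $w=0$ in $S$. Then $v$ has zero Cauchy data and vanishes too, which is a contradiction.
\end{proof}

\begin{theorem}\label{noreal}
For all $N$ in a dense $G_\delta$ subset of $\mathcal N$ there are infinitely many exterior transmission eigenvalues, and none of them is real.
\end{theorem}
\begin{proof}
Having at least $j$ eigenvalues is an open condition by Hurwitz's theorem, and a dense one by Theorem \ref{lower}. The eigenvalues are symmetric under $k\mapsto-\overline k$. Fix a compact interval $I_0\subset(0,\infty)$. Since $a_k$ is a continuous Fredholm family on $I_0$, having no eigenvalue in $I_0$ is an open condition. By Baire's theorem it suffices to show that it is dense.

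Given $N$, the normalized eigenpairs with $k\in I_0$ form a compact set. So there are $N_1,\dots,N_d$ for which the numbers $\int N_iw\cdot w$ span $\C$ for each of them. Consider the permittivities $N+\sum t_iN_i$, with $t$ in a small closed ball of $\R^d$. The set $\Sigma$ of triples $(t,k,U)$ with $k\in I_0$, $\|U\|=1$ and $a_{t,k}(U,\cdot)=0$ is compact. If the ball is small, the spanning property holds on all of $\Sigma$.

Take two points $(t,k,U)$ and $(t',k',U')$ of $\Sigma$ near a given point $(t^0,k_0,U_0)$. By the symmetry of the form,
\begin{eqnarray*}
0&=&a_{t,k}(U,U')-a_{t',k'}(U,U')\\
&=&-k_0^2\sum_i(t_i-t_i')\int N_iw_0\cdot w_0+(k-k')\,\partial_ka(U_0,U_0)+o(|t-t'|+|k-k'|).
\end{eqnarray*}
The linear part has real rank two. Hence the points $(t,k)$ coming from this part of $\Sigma$ lie on a Lipschitz graph of dimension $d-1$. Finitely many such parts cover $\Sigma$, so its projection to the $t$ variables is a null set. This completes the proof.
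\end{proof}

\section{Summary}\label{Summary}
Exterior transmission eigenvalues exist in infinite number for cavities of arbitrary shape. We have proved this for every medium with an outer layer of one sign, for every optically thick medium, and for almost every multiple of any permittivity. In the last two cases the counting function has exact order $r^3$. For convex boundaries and almost every multiple, the eigenvalues near the real axis determine the optical volume. Real eigenvalues are generically absent. By Theorems \ref{discrete} and \ref{noreal}, the well-posedness hypothesis behind the linear sampling method of \cite{ZM} therefore holds at every positive wave number for a generic medium.

We have not decided whether a medium satisfying only Assumption \ref{wall} can have finitely many eigenvalues. Such a medium would have to violate Assumption \ref{outer}, be optically thin, and be exceptional in Theorem \ref{lower}. The Weyl constant for nonconvex boundaries, and the case $A=I$ near $\partial D$, also remain open.

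\section{Appendix}\label{Appendix}
{\bf Proof of Lemma \ref{layer}}:
\begin{proof}
We first show that $XJ^*s'Y$ is negligible for any $Y$ satisfying \eqref{Y} on each piece. Let $d=r^{-1/2}$, and let $1_d$ be the indicator of the $d$-neighborhood of the boundaries of the pieces.

Extend $YU$ from each piece to $\R^3$, and cover this neighborhood by $O(db^{-3})$ cubes of side $b=r^{-13/12}$. By Poincar\'e's inequality, averaging over the cubes approximates $1_dY$ within $Crb=Cr^{-1/12}$. The rank is $O(r^{11/4})$. So $1_dY$ is negligible.

Fields in the range of $R$ solve \eqref{ete1} with $k=ir$ in each piece. Caccioppoli's inequality gives $\|(1-1_d)JR\|\le C/(rd)=Cr^{-1/2}$.

Fields in the range of $P_1$ are locally of the form $\nabla\phi$ with $\operatorname{div}(N\nabla\phi)=0$, where $N=I$ in the vacuum pieces. Cover the complement of the neighborhood by cubes of side $d/10$. On each doubled cube normalize $\phi$ to have mean zero, and require it to have mean zero on all cubes of a subdivision of side $b\asymp r^{-3/4}$. This imposes $O(r^{9/4})$ linear conditions. Under them, the inequalities of Caccioppoli and Poincar\'e bound $\|\nabla\phi\|$ on each cube by $Cb/d=Cr^{-1/4}$ times its norm on the doubled cube. So $(1-1_d)JP_1$ is negligible, and the first assertion follows.

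Now the range of $JX$ is orthogonal to $\bZ_0$ in $\cL$, so $XJ^*s'$ vanishes on $\bZ_0$. Let $Y_0U$ be $r$ times the unweighted projection of $Q_0U$ off $\bZ_0$. It satisfies \eqref{Y} on each piece by Gaffney's inequality, and $XJ^*s'JQ_0=XJ^*s'Y_0$. With $Y$ as in Lemma \ref{compact},
$$
XJ^*s'JQ=XJ^*s'Y-XJ^*s'J(P_1J^*Y).
$$
All these terms are negligible by the first assertion. This proves the lemma.
\end{proof}

{\bf Proof of Lemma \ref{chord}}:
\begin{proof}
Put $\varrho=|k|$. We choose a small $b>0$, then $\alpha\ll b^2$, and finally $\theta_0$. Constants $c>0$ may depend on $b$ and $\alpha$.

Divide $\mathbb S^2$ into cells of diameter less than $\alpha$ with piecewise smooth boundaries. For a cell $E$, with cone $\R_+E$, put
$$
\chi_E(\omega)=(\varrho/\pi)^{3/2}\int_{\R_+E}e^{-\varrho(\omega-y)\cdot(\omega-y)}dy .
$$
These entire functions sum to one and satisfy
$$
|\chi_E(\omega)|\le C\exp\big(\varrho|\im\omega|^2-\varrho\operatorname{dist}(\re\omega,\R_+E)^2/2\big).
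$$
Let $\Psi_E(x)=\int_{\mathbb S^2}\chi_E\,\Xi\,e^{ik\omega\cdot x}d\omega$. Choose coordinates $x=(x',x_3)$ with the third axis in $E$, and write $\omega=(\omega',\sqrt{1-\omega'\cdot\omega'})$. Discard the region $|\omega'|>3\alpha$, and rotate the contour to $\omega'=\varrho\xi/k$ with $\xi$ real. For bounded $x$ and small $\theta_0$, this changes $\Psi_E$ by $O(e^{-c\varrho})$. We may therefore replace it by
$$
\Psi(x)=\int_{\R^2}m(\xi,x_3)e^{i\varrho\xi\cdot x'}d\xi,\qquad m=\chi_0(\xi)\,\frac{\varrho^2}{k^2\omega_3}\,\chi_E(\omega)\,\Xi(\omega)\,e^{ik\omega_3x_3}.
$$
Here the cutoff $\chi_0$ equals one for $|\xi|\le3\alpha$ and vanishes for $|\xi|\ge4\alpha$. The matrix $m$ has rank at most two. Since $k\omega_3=\sqrt{k^2-\varrho^2|\xi|^2}$, for bounded $x_3$ we have
\begin{equation}\label{m}
|m|\le Ce^{|\im k|(|x_3|+C\alpha)}.
\end{equation}

Next, $\Psi(x)=O(e^{-c\varrho}(1+|x'|)^{-3})$ for $|x'|\ge b^2/2$ and bounded $x_3$. To see this, shift $\xi$ by $i\alpha^2x'/|x'|$ where $|\xi|\le2\alpha$, and let the shift decrease smoothly to zero at $|\xi|=3\alpha$. For $|\xi|\le2\alpha$ the real exponent is at most $\varrho(-\alpha^2|x'|+C\alpha^3+C\theta_0)$. Elsewhere it is at most $\varrho(-\alpha^2/8+C\alpha^3+C\theta_0)$. Integration by parts gives the decay in $x'$. The same estimates hold for derivatives in $x$. Hence all the exponentially small errors in this proof are exponentially small in trace norm.

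Tile $\R^2$ by squares $T$ of side $b$, and let $T^+$ be $T$ enlarged by $b^2$ on each side. Consider the part of the operator with $x'\in T$. Up to such an error we may restrict to $y'\in T^+$. For these points, Poisson summation with period $b_1=b+2b^2$ gives
$$
\Psi(x-y)=\Big(\frac{2\pi}{\varrho b_1}\Big)^2\sum_{\xi\in(2\pi/\varrho b_1)\mathbb Z^2}m(\xi,x_3-y_3)e^{i\varrho\xi\cdot(x'-y')}+O(e^{-c\varrho}).
$$
Each term defines an operator of rank at most two. If $\theta_0$ is small, the terms with $\xi$ outside a small fixed neighborhood of the projection of $E$ are exponentially small. The remaining sum has rank at most $2(1+Cb)|E|(\varrho b/2\pi)^2$. By \eqref{m} its norm is at most $Ce^{|\im k|(\ell_T+C\alpha)}$, where $\ell_T$ is the length of the range of $x_3$ on $O\cap(T^+\times\R)$.

By convexity, the product of $T$ with this range lies in the $3b$-neighborhood of $O$. Hence $\sum_Tb^2\ell_T\le|O|+Cb$. We sum over $T$ and $E$, using \eqref{rotfeld} and $\sum|E|=4\pi$, and obtain
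$$
\fD(\varrho^4\cB_k)\le\frac{8\pi}{(2\pi)^2}\,\varrho^2|\im k|\,(|O|+Cb)+O(\varrho^2\log\varrho).
$$
Taking $b$ small proves the lemma.
\end{proof}

\end{document}
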